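\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{remark}
\newtheorem*{Not}{Notation}

\title[Cohomology of $p$-groups of bounded class]{Cohomology of $p$-groups of bounded nilpotency class via the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. We give a short proof that the $d$-generated finite $p$-groups of nilpotency class smaller than $p$, or indeed of any bounded class, have only finitely many mod $p$ cohomology algebras. The proof rests on the Gysin sequence of a circle bundle and a compactness argument, and needs no structure theory of finite $p$-groups.
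\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. An infinite family of finite $p$-groups may give rise to only finitely many cohomology algebras $H^*(G;\F_p)$. J.~F.~Carlson showed that this happens for the $2$-groups of a given coclass \cite{Carlson}. D\'iaz Ramos, Garaialde Oca\~na and Gonz\'alez-S\'anchez then proved it for the $d$-generated $p$-groups of nilpotency class smaller than $p$ \cite{DGG}. Their proof combines the Lazard correspondence, Weigel's computation of the cohomology of powerful $p$-groups with the $\Omega$-extension property \cite{Weigel}, and Carlson's method of counting spectral sequences.

Two later proofs apply more generally. Garaialde Oca\~na and Gonz\'alez-S\'anchez treat any fixed nilpotency class in \cite{GG}. They avoid the Lazard correspondence, but still use Weigel's theorem, the Evens norm and Carlson's counting. P.~Symonds treats all $p$-groups of bounded rank in \cite{Symonds}, and thereby settles Carlson's coclass conjecture. He bounds the degrees of generators and relations by means of his regularity theorem \cite{Regularity}, after constructing parameters with the Evens norm. All three proofs depend on finding powerful groups with the $\Omega$-extension property and on knowing their cohomology.

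The purpose of this note is to prove the theorem of \cite{DGG} without any of these tools. The restriction on the class plays no role in the argument, so we obtain the form given in \cite{GG}.

\begin{Maintheorem}
Fix a prime $p$ and positive integers $c$ and $d$. As $G$ runs over the $d$-generated finite $p$-groups of nilpotency class at most $c$, the graded algebras $H^*(G;\F_p)$ fall into finitely many isomorphism types. In particular, for groups of class smaller than $p$, the number of types has a bound that depends only on $p$ and $d$.
\end{Maintheorem}

The idea is to approach $G$ from above, through infinite groups. Every such $G$ is obtained from one fixed free nilpotent group by factoring out a central copy of $\Z$ a fixed number of times. Each step gives a circle bundle of classifying spaces, and we show that the cohomology of the total space leaves only finitely many possibilities for that of the base. This comes down to the five lemma, once one knows that $p$-th powers of even classes lift to the base. From topology we need only the Thom isomorphism and the basic properties of Steenrod operations. From group theory we need only the fact that the lower central factors of a free group are free abelian.

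Several ingredients have precedents. Induction along a central series with cyclic factors is used in \cite{GG}, where $G$ is built up from its finite quotients. The principle that one cohomology algebra can determine another up to finitely many possibilities comes from \cite{Carlson}. Circle bundles were used to compute the cohomology of $p$-groups by Leary \cite{Leary}, with $BG$ as the total space. Lemma \ref{lem:powers} should be regarded as known: it reflects the stability of the circle transfer, and lifts of this kind appear in the work of B\"okstedt and Ottosen on free loop spaces \cite{BO,Ottosen}. Lemma \ref{lem:fg} follows the pattern of the classical finite generation argument \cite{Evens}. What appears to be new is Theorem \ref{thm:count} and its use along the chain of Proposition \ref{prop:chain}.

\begin{Not}
Groups are discrete, and $H^*(-)$ means $H^*(-;\F_p)$. An \emph{algebra} is a graded-commutative $\F_p$-algebra $A=\bigoplus_{n\geq0}A^n$ with $A^0=\F_p$, and we put $A^n=0$ for $n<0$. Elements are taken to be homogeneous, $|a|$ is the degree of $a$, and algebra homomorphisms preserve degrees. By the Hilbert basis theorem, a finitely generated algebra is finitely presented as a graded-commutative algebra.
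\end{Not}

\section{Preliminaries}

The topological facts recalled in this section can be found in \cite[\S4.D and \S4.L]{Hatcher}.

\subsection{The Gysin sequence of a central extension}\label{sub:gysin}

Let
\begin{equation}\label{eq:extension}
1\to\Z\to\widetilde\Gamma\to\Gamma\to1
\end{equation}
be a central extension with class $e\in H^2(\Gamma;\Z)$. Put $A=H^*(\Gamma)$ and $B=H^*(\widetilde\Gamma)$, let $\rho\colon A\to B$ be inflation, and let $u\in A^2$ be the reduction of $e$ modulo $p$.

The space $B\widetilde\Gamma$ is the homotopy fibre of $e\colon B\Gamma\to K(\Z,2)=\mathbb{CP}^\infty$. Thus, if $D$ and $S$ are the disc bundle and the circle bundle of the complex line bundle over $B\Gamma$ with Euler class $e$, then $H^*(D)=A$ and $H^*(S)=B$. The Thom class $U\in H^2(D,S)$ is the reduction of an integral class. It maps to $u$ in $H^2(D)$, so that $U^2=Uu$, and $a\mapsto Ua$ is an isomorphism $A^n\to H^{n+2}(D,S)$.

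Let $\delta$ be the coboundary map of the pair $(D,S)$, and define $\partial\colon B^n\to A^{n-1}$ by $\delta b=U\,\partial b$. The long exact sequence of the pair becomes the Gysin sequence
\begin{equation}\label{eq:gysin}
\cdots\to B^{n-1}\xrightarrow{\ \partial\ }A^{n-2}\xrightarrow{\ u\ }A^n\xrightarrow{\ \rho\ }B^n\xrightarrow{\ \partial\ }A^{n-1}\to\cdots.
\end{equation}
Since $\delta$ is a map of right $H^*(D)$-modules, we have
\begin{equation}\label{eq:linear}
\partial\bigl(b\,\rho(a)\bigr)=\partial(b)\,a\qquad(a\in A,\ b\in B).
\end{equation}

\subsection{Steenrod operations}

Write $P^j$ for the Steenrod reduced powers when $p$ is odd, and put $P^j=Sq^{2j}$ when $p=2$. These operations commute with $\delta$, and $P^0$ is the identity. Moreover, $P^jx=x^p$ if $|x|=2j$, and $P^jx=0$ if $|x|<2j$. For $a\in A$ and $j\geq1$, the Cartan formula gives
\begin{equation}\label{eq:cartan}
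P^j(Ua)=U\,P^ja+U^p\,P^{j-1}a=U\bigl(P^ja+u^{p-1}P^{j-1}a\bigr).
\end{equation}
This is also valid for $p=2$, because $Sq^1$ vanishes on the reduction $U$ of an integral class.

\begin{Lem}\label{lem:powers}
In the Gysin sequence of \eqref{eq:extension}, we have $\partial(b^p)=0$ for every $b\in B$ of even degree.
\end{Lem}

\begin{proof}
We show by induction on $j$ that $\partial P^jb=P^j\partial b$, the case $j=0$ being clear. For $j\geq1$, apply $P^j$ to $\delta b=U\,\partial b$ and use \eqref{eq:cartan} to get
\[
\partial P^jb=P^j\partial b+u^{p-1}P^{j-1}\partial b.
\]
By induction the last term is $u^{p-1}\partial P^{j-1}b$, which vanishes because $u\,\partial=0$ in \eqref{eq:gysin}. This proves the claim. Now if $|b|=2j$, then $\partial(b^p)=\partial P^jb=P^j\partial b=0$, as $|\partial b|<2j$.
\end{proof}

\section{Finitely generated free nilpotent groups}

Fix positive integers $c$ and $d$, and let $F$ be the free nilpotent group of class $c$ on $d$ generators. By the theorem of Magnus and Witt, the lower central factors of $F$ are free abelian groups of finite rank (see \cite[Theorem 11.2.4]{Hall}). Refining the lower central series, we choose once and for all a series of normal subgroups
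\[
1=F_0<F_1<\dots<F_h=F
\]
with $[F_i,F]\leq F_{i-1}$ and $F_i/F_{i-1}\cong\Z$ for $1\leq i\leq h$.

\begin{Prop}\label{prop:chain}
With the above notation, the following hold.
\begin{itemize}
\item[(a)] The algebra $H^*(F)$ is finite-dimensional.
\item[(b)] For every $d$-generated finite group $G$ of nilpotency class at most $c$, there is a chain of surjective homomorphisms
\[
F=\Gamma_0\to\Gamma_1\to\dots\to\Gamma_h=G,
\]
each of which has a central infinite cyclic kernel.
\end{itemize}
\end{Prop}

\begin{proof}
The Gysin sequence of the central extension $F/F_{i-1}\to F/F_i$ gives $\dim H^*(F/F_{i-1})\leq2\dim H^*(F/F_i)$. Hence $\dim H^*(F)\leq2^h$, which proves (a).

For (b), write $G=F/R$, and put $R_i=R\cap F_i$ and $\Gamma_i=F/R_i$. The kernel $R_i/R_{i-1}$ of $\Gamma_{i-1}\to\Gamma_i$ is central, since $[R_i,F]\leq R\cap F_{i-1}=R_{i-1}$. It embeds in $F_i/F_{i-1}\cong\Z$ with index at most $|F_i:R_i|\leq|G|$, so it is infinite cyclic.
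\end{proof}

\section{Counting arguments}

This section is purely algebraic. We first name the structure found in Section 2.

\begin{Defi}
A \emph{Gysin system} over an algebra $B$ is a quadruple $(A,u,\rho,\partial)$ consisting of an algebra $A$, an element $u\in A^2$, an algebra homomorphism $\rho\colon A\to B$ and a linear map $\partial\colon B\to A$ of degree $-1$, such that the sequence \eqref{eq:gysin} is exact, the identity \eqref{eq:linear} holds, and $\partial(b^p)=0$ for all $b\in B$ of even degree.
\end{Defi}

\begin{Lem}\label{lem:fg}
Let $(A,u,\rho,\partial)$ be a Gysin system over a finitely generated algebra $B$. Then $A$ is a finitely generated algebra, and $B$ is a finitely generated $A$-module via $\rho$.
\end{Lem}

\begin{proof}
Let $x_1,\dots,x_m$ generate $B$, and let $C$ be the subalgebra generated by $x_1^{2p},\dots,x_m^{2p}$. Then $C$ is commutative and noetherian, and $B$ is a finitely generated $C$-module. Each $x_k^{2p}=(x_k^2)^p$ lies in $\Ker\partial=\rho(A)$, so
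\[
C\subseteq\rho(A)\subseteq B.
\]
It follows that $B$ is a finitely generated $A$-module. It also follows that $\rho(A)$ is a finitely generated $C$-module, and hence a finitely generated algebra. Since $\Ker\rho=uA$, induction on the degree shows that $A$ is generated by $u$ together with lifts of generators of $\rho(A)$.
\end{proof}

\begin{Thm}\label{thm:count}
Let $B$ be a finitely generated algebra. Up to isomorphism, only finitely many algebras $A$ occur in Gysin systems over $B$.
\end{Thm}

\begin{proof}
Suppose that $(A_i,u_i,\rho_i,\partial_i)$, for $i\geq1$, are Gysin systems over $B$ with the $A_i$ pairwise non-isomorphic. We construct a limit of these systems and show that infinitely many of the $A_i$ are isomorphic to it.

By exactness, $\dim A_i^n\leq\dim A_i^{n-2}+\dim B^n$, so for each $n$ the dimension of $A_i^n$ is bounded independently of $i$. Choose a basis of each $A_i^n$, taking $1$ in degree zero. The $i$-th system is then described by a countable list of data: the dimensions of the $A_i^n$, the coordinates of $u_i$, and the matrices of the maps
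\[
A_i^m\otimes A_i^n\to A_i^{m+n},\qquad\rho_i\colon A_i^n\to B^n,\qquad\partial_i\colon B^n\to A_i^{n-1}.
\]
As $\F_p$ is finite, each item of the list takes only finitely many values as $i$ varies. By a diagonal argument we may pass to a subsequence along which every item is eventually constant. The eventual values define a quadruple $(A,u,\rho,\partial)$ such that, for each $N$, the $i$-th system coincides with it in degrees at most $N$ for all large $i$. Every instance of the axioms for an algebra or for a Gysin system involves only finitely many degrees. Therefore $(A,u,\rho,\partial)$ is a Gysin system over $B$.

By Lemma \ref{lem:fg}, the algebra $A$ has a finite presentation, and there are $b_1,\dots,b_s\in B$ with $B=\sum_kb_k\,\rho(A)$. Choose $N\geq2$ so that the generators and relations of $A$, and all the $b_k$, have degree at most $N$. Let $i$ be any index for which the $i$-th system coincides with the limit in degrees at most $N$.

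The generators of $A$ may be viewed as elements of $A_i$, and there they satisfy the defining relations of $A$. So there is an algebra homomorphism $f\colon A\to A_i$ which is the identity in degrees at most $N$. In particular, $f(u)=u_i$ and $f(\partial b_k)=\partial_ib_k$. The algebra homomorphisms $\rho_if$ and $\rho$ agree on generators, so they are equal. By \eqref{eq:linear}, for all $a\in A$,
\[
f\partial\bigl(b_k\,\rho(a)\bigr)=f(\partial b_k)\,f(a)=\partial_i(b_k)\,f(a)=\partial_i\bigl(b_k\,\rho_if(a)\bigr)=\partial_i\bigl(b_k\,\rho(a)\bigr),
\]
and thus $f\partial=\partial_i$. For every $n$ we now have a commutative diagram with exact rows
\[
\xymatrix{
B^{n-1}\ar[r]^{\partial}\ar@{=}[d]&A^{n-2}\ar[r]^{u}\ar[d]^{f}&A^n\ar[r]^{\rho}\ar[d]^{f}&B^n\ar[r]^{\partial}\ar@{=}[d]&A^{n-1}\ar[d]^{f}\\
B^{n-1}\ar[r]^{\partial_i}&A_i^{n-2}\ar[r]^{u_i}&A_i^n\ar[r]^{\rho_i}&B^n\ar[r]^{\partial_i}&A_i^{n-1}.
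}
\]
If $f$ is bijective in degrees less than $n$, then it is bijective in degree $n$ by the five lemma. By induction, $f$ is an isomorphism. Hence $A_i\cong A$ for all large $i$, a contradiction.
\end{proof}

\section{Main result and further work}

It remains to apply Theorem \ref{thm:count} once for each step of the chain in Proposition \ref{prop:chain}.

\begin{proof}[Proof of the Main Theorem]
Let $F$ and $h$ be as in Section 3. Let $\A_0$ consist of the isomorphism type of $H^*(F)$. For $1\leq i\leq h$, let $\A_i$ be the set of isomorphism types of algebras that occur in a Gysin system over some member of $\A_{i-1}$. These sets depend only on $p$, $c$ and $d$. The algebra $H^*(F)$ is finitely generated by Proposition \ref{prop:chain}(a). By Lemma \ref{lem:fg}, Theorem \ref{thm:count} and induction, each $\A_i$ is a finite set of types of finitely generated algebras.

Let $G$ be a $d$-generated finite $p$-group of class at most $c$, and take the chain $F=\Gamma_0\to\dots\to\Gamma_h=G$ of Proposition \ref{prop:chain}(b). By \S\ref{sub:gysin} and Lemma \ref{lem:powers}, the algebra $H^*(\Gamma_i)$ occurs in a Gysin system over $H^*(\Gamma_{i-1})$. Inductively, its type belongs to $\A_i$. So the type of $H^*(G)$ belongs to the finite set $\A_h$. The last assertion of the theorem is the case $c=p-1$.
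\end{proof}

The argument has two limitations. First, it starts from a single nilpotent group that maps onto every group of the family. It therefore does not by itself recover the theorem of \cite{Symonds} on groups of bounded rank, whose nilpotency class is unbounded. Second, it gives no explicit bound, whereas the regularity theorem gives explicit bounds on the degrees of generators and relations. Compactness is used only in Theorem \ref{thm:count}, so a positive answer to the following question would make the present proof quantitative.

\begin{Que}
Can the degrees of the generators and relations of an algebra occurring in a Gysin system over $B$ be bounded by an explicit function of $p$ and a presentation of $B$?
\end{Que}

\end{document}
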